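\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\up}{\nearrow}
\newcommand{\dn}{\searrow}

\title{A two-vertex condition for pancyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$(a,b)$-hole} in a graph $G$ is a pair of disjoint vertex sets of sizes $a$ and $b$ with no edge between them. The \emph{bipartite independence number} $\ta(G)$ is the least value of $a+b-1$ for which $G$ has no $(a,b)$-hole. Dragani\'c, Munh\'a Correia and Sudakov proved that if $\delta(G)\ge\ta(G)$, then $G$ is pancyclic or $G=K_{\frac n2,\frac n2}$. We show that the degree condition is needed at only two vertices: if each endpoint of a Hamilton path has at least $\ta(G)$ neighbours in the interior of the path, then $G$ is pancyclic. This bound is best possible. As a consequence, every $2$-connected graph in which any two non-adjacent vertices have degree sum at least $2\ta(G)-1$ is pancyclic or $K_{\frac n2,\frac n2}$, which settles a problem left open by Ellingham, Huang and Wei.
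\end{abstract}

\section{Introduction}

Many of the known sufficient conditions for Hamiltonicity go back to the theorem of Dirac \cite{Dirac}, by which a graph on $n\ge3$ vertices with minimum degree at least $n/2$ has a Hamilton cycle. Such conditions often give much more. An $n$-vertex graph is \emph{pancyclic} if it has a cycle of every length between $3$ and $n$. Bondy \cite{Bondy} proved that $K_{\frac n2,\frac n2}$ is the only non-pancyclic graph satisfying Dirac's condition, and his meta-conjecture \cite{BondyMeta} predicts similar behaviour for almost any non-trivial Hamiltonicity condition.

For the threshold $n/2$, it is well understood that two vertices are responsible for this phenomenon. Let $x,y$ be the endpoints of a Hamilton path. Then the graph is pancyclic if $x,y$ are adjacent and $d(x)+d(y)\ge n+1$, as shown by Bondy \cite{Bondy}, and also if they are non-adjacent and $d(x)+d(y)\ge n$, as shown by Faudree, Favaron, Flandrin and Li \cite{FFFL}. Statements of this type, and in particular the refinement by Schmeichel and Hakimi \cite{SH}, are standard tools for passing from Hamiltonicity to pancyclicity.

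McDiarmid and Yolov \cite{MY} found an extension of Dirac's theorem which also applies to sparse graphs. For positive integers $a,b$, an \emph{$(a,b)$-hole} is a pair of disjoint vertex sets of sizes $a$ and $b$ with no edge between them. The \emph{bipartite independence number} $\ta(G)$ is the least value of $a+b-1$ such that $G$ has no $(a,b)$-hole. They proved that a graph on at least three vertices with $\delta(G)\ge\ta(G)$ is Hamiltonian. Dragani\'c, Munh\'a Correia and Sudakov then confirmed the meta-conjecture for this condition.

\begin{thm}[\cite{DMS}]\label{thm:DMS}
Every $n$-vertex graph $G\neq K_{\frac n2,\frac n2}$ with $\delta(G)\ge\ta(G)$ is pancyclic.
\end{thm}

Since then, Hamiltonicity of $2$-connected graphs has been established under several weaker assumptions. Let $\sigma_2(G)$ be the minimum degree sum of two non-adjacent vertices. Li and Liu \cite{LL} showed that $\sigma_2(G)\ge2\ta(G)$ suffices, Ellingham, Huang and Wei \cite{EHW} lowered this to $2\ta(G)-1$, and Cheng and Tang \cite{CT} described the exceptions for $2\ta(G)-2$. Liu, Yuan and Zhang \cite{LYZ} (see also \cite{LLT}) showed that it is enough that, of any two vertices at distance two, one has degree at least $\ta(G)$. Much less is known about other cycle lengths. As a step towards pancyclicity, it was proved in \cite{EHW} that a graph $G\ne K_{\frac n2,\frac n2}$ with $\sigma_2(G)\ge 2\ta(G)-1$ contains a triangle.

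In this paper we prove that two vertices suffice for the threshold $\ta(G)$ as well. The \emph{inner} vertices of a path are those other than its endpoints.

\begin{thm}\label{thm:main}
Let $P$ be a path in a graph $G$. If each endpoint of $P$ is adjacent to at least $\ta(G)$ inner vertices of $P$, then $G[V(P)]$ is pancyclic.
\end{thm}

\noindent Thus $G$ is pancyclic whenever some Hamilton path joins two non-adjacent vertices of degree at least $\ta(G)$, or any two vertices of degree at least $\ta(G)+1$. Nothing is assumed about the other degrees, and there are no exceptional graphs. The bound cannot be lowered to $\ta(G)-1$, whether or not the endpoints are adjacent, as both $K_{k,k}$ and $K_{k-1,k}$ have bipartite independence number $k$. Nor is one vertex enough, even in a Hamiltonian graph (see Section~\ref{sec:remarks}).

From Theorem~\ref{thm:main} we derive the following result, which contains Theorem~\ref{thm:DMS} and settles the problem left open in \cite{EHW}.

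\begin{thm}\label{thm:ore}
Let $G\ne K_{\frac n2,\frac n2}$ be a $2$-connected $n$-vertex graph in which the vertices of degree less than $\ta(G)$ are pairwise adjacent. Then $G$ is pancyclic. In particular, this applies when $\sigma_2(G)\ge2\ta(G)-1$.
\end{thm}

The proof in \cite{DMS} grows a cycle with an attached triangle, and it uses the degrees of the new endpoints created by rotations. This is not possible in our setting, so we keep the path $P$ fixed and look for each cycle length $\ell$ separately. As in \cite{MY}, we split the neighbourhood of each endpoint at its $a$-th element. Our goal is to find disjoint sets of sizes $a$ and $b$ such that any edge between them closes a cycle of length exactly $\ell$. The key observation is that the last vertices of certain paths of a prescribed length form a sumset (Lemma~\ref{lem:detour}), so that prescribing the length costs at most one vertex. Since the bound is sharp, this vertex has to be recovered. How we do this depends on the way in which the two neighbourhoods interlace.

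\section{The proof}

We prove Theorem~\ref{thm:main} first, and deduce Theorem~\ref{thm:ore} in Section~\ref{sec:ore}. Let $k:=\ta(G)=a+b-1$, where $G$ has no $(a,b)$-hole. We do not assume that $a\le b$. The absence of $(a,b)$-holes is all that we use about $k$, and it is inherited by induced subgraphs. So we may assume that $P=(1,2,\dots,n)$ is a Hamilton path. Note that any $k+1$ vertices span an edge.

Write $x:=1$ and $y:=n$, and fix sets of inner vertices
\[
X=\{x_1<\dots<x_k\}\subseteq N(x),\qquad Y=\{y_1<\dots<y_k\}\subseteq N(y)
\]
with $x_1=2$ and $y_k=n-1$. Put $X_{\le i}=\{x_1,\dots,x_i\}$ and $X_{\ge i}=\{x_i,\dots,x_k\}$, and similarly for $Y$. Thus $|X_{\ge a}|=|Y_{\ge a}|=b$. We write $i\up j$ and $i\dn j$ for the increasing and the decreasing subpath of $P$ from $i$ to $j$.

Suppose for a contradiction that $G$ has no cycle of length $\ell$, where $3\le\ell\le n$, and let $s:=\ell-3$. Our assumptions are preserved if we reverse $P$ and exchange $a$ with $b$. This exchanges $x$ with $y$ and $x_{a+i}$ with $y_{a-i}$, and it is what we mean by \emph{symmetry}.

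\begin{defn}
Let $z\in\{x,y\}$. An \emph{arm of level $t$} is a path $(z,w_0,\dots,w_t)$ in $G$. For $U\subseteq V(G)\setminus\{z\}$, let $S_t(z,U)$ be the set of last vertices of such arms with $w_0,\dots,w_t\in U$.
\end{defn}

\noindent Take two arms of levels $t$ and $s-t$ which share only $z$. An edge between their last vertices would close a cycle of length $\ell$. This gives the following fact, which we will use without further reference.

\begin{lem}
Let $L,R\subseteq V(G)\setminus\{z\}$ be disjoint and let $0\le t\le s$. Then no edge joins $S_t(z,L)$ to $S_{s-t}(z,R)$. In particular, $|S_t(z,L)|<a$ or $|S_{s-t}(z,R)|<b$.
\end{lem}

\noindent We need two ways of producing many arms. Recall that $|I+J|\ge|I|+|J|-1$ for all finite non-empty sets of integers $I,J$.

\begin{lem}\label{lem:detour}
Let $Q=(w_1,\dots,w_m)$ be a path, let $z\notin V(Q)$, and let $N$ be a set of neighbours of $z$ on $Q$. Suppose that some, but not all, elements of $N$ are among the first $r$ vertices of $Q$. Then the paths
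\[
(w_1,\dots,w_i,z,w_j,w_{j-1},\dots,w_{i+j-r}),\qquad w_i,w_j\in N,\quad i\le r<j,
\]
all have $r+2$ vertices, and they have at least $|N|-1$ distinct last vertices.
\end{lem}
\begin{proof}
These are paths because $i<i+j-r\le j$, and each has $i+1+(r-i+1)$ vertices. The indices of the last vertices form a translate of the sum of two non-empty sets of total size $|N|$.
\end{proof}

\noindent A \emph{block} of a set of integers is a maximal subset of the form $\{w,w+2,\dots,w+2i\}$, where $i\ge0$.

\begin{lem}\label{lem:blocks}
Let $I$ be an interval of $P$ not containing $z$, and let $W\subseteq N(z)\cap I$ with $|W|\ge2$. If $W$ has $\beta$ blocks and contains $\varepsilon$ of the two ends of $I$, then $|S_1(z,I)|\ge|W|+\beta-\varepsilon$. If $\beta=1$, then $W\subseteq S_2(z,I)$.
\end{lem}
\begin{proof}
The set $(W-1)\cup(W+1)$ has $|W|+\beta$ elements, and all but $\varepsilon$ of them lie in $I$. If $\beta=1$, then each element of $W$ is at distance two along $I$ from another one.
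\end{proof}

\subsection{Long cycles}

In this subsection we assume that $a,b\ge2$ and $\ell\ge5$. We start with a situation in which arms from $y$ can run around a cycle through $x$.

\begin{claim}\label{cl:cyc}
If $v\in X$ satisfies $y_{a-1}\le v<y_a$ and $v\ge\ell-1$, then $Y_{\le a-1}=\{2,4,\dots,v\}$.
\end{claim}
\begin{proof}
Let $L=[1,v]$ and $R=[v+1,n-1]$. Identify the cycle $(1\up v,1)$ with $\mathbb Z_v$, and regard $F=Y_{\le a-1}$ as a subset of $\mathbb Z_v$. For every $t\le s$, both $F+t$ and $F-t$ are subsets of $S_t(y,L)$ of size $a-1$. Also, $Y_{\ge a}\subseteq S_0(y,R)$.

If $|S_1(y,R)|\ge b$, then $S_s(y,L)$ and $S_{s-1}(y,L)$ both have fewer than $a$ elements. Hence $F+s=F-s$ and $F+(s-1)=F-(s-1)$, which gives $F+2=F$. Otherwise, Lemma~\ref{lem:blocks} shows that $Y_{\ge a}$ is a single block and lies in $S_2(y,R)$. Then it sends no edge to $(F+s)\cup(F+s-2)$, so again $F+2=F$. As $F\ne\emptyset$ and $1\notin F$, the claim follows.
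\end{proof}

\begin{claim}\label{cl:long}
$y_{a-1}\ge\ell-1$ and $x_{a+1}\le n+2-\ell$.
\end{claim}
\begin{proof}
By symmetry it suffices to prove the first inequality. Let $c=\ell-2$ and suppose that $y_{a-1}\le c$. Put $f=|Y\cap[2,c]|$ and $g=|X\cap[2,c+1]|$, so that $a-1\le f<k$. The sets $Y'=Y\cap[y_{a-1},c]$ and $Y''=Y\cap[c+1,n-1]$ are non-empty, of sizes $f-a+2$ and $k-f$. In each of the following cases we find disjoint sets $A,B$ with $|A|\ge a$ and $|B|\ge b$, such that every vertex of $A$ is joined to every vertex of $B$ by a path on $\ell$ vertices. An edge between $A$ and $B$ then gives a contradiction.

\medskip\noindent\textbf{Case 1: $x_a\le y_{a-1}$.} Take $A=X_{\le a}-1$ and $B=Y'+Y''-c$, so $|B|\ge k-a+1=b$. For $i\in X_{\le a}$, $j\in Y'$ and $j'\in Y''$, the required path is
\[
(i-1\dn1,\ i\up j,\ y,\ j'\dn j+j'-c).
\]

\noindent\textbf{Case 2: $y_{a-1}<x_a\le c$ and $g>f$.} Take $A=\{y_1-1\}\cup(Y_{\le a-1}+1)$. For $i\in X\cap[x_a,c+1]$, the paths
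\[
(y_1-1\dn1,\ i\dn y_1,\ y)\qquad\text{and}\qquad(h+1\up i,\ 1\up h,\ y),\quad h\in Y_{\le a-1},
\]
join the vertices of $A$ to $y$ and have vertex set $[1,i]\cup\{y\}$. If $i=c+1$, they have $\ell$ vertices and we put $y$ into $B$. If $i\le c$, then for each $j\in Y''$ we continue them by $j\dn i+j-c$ and put $i+j-c$ into $B$. There are $g-a+1$ choices of $i$, and at least one of them is at most $c$. Hence $|B|\ge(g-a+1)+(k-f)-1\ge b$.

\medskip\noindent\textbf{Case 3: $g\le f$ or $x_a=c+1$.} Here $g<k$, so $X'=X\cap[c+2,n-1]$ is non-empty. Its elements are at least $c+3$, since $x$ is not adjacent to the vertex $\ell$. Take $A=\{y\}\cup(Y_{\le a-1}+1)$ and $B=X'+Y'-c$. Let $i\in X'$, $j\in Y'$ and $q=i+j-c\ge j+3$. Then $y$ is joined to $q$ by $(y,\ j\dn1,\ i\dn q)$. For $h\in Y_{\le a-1}$, the vertex $h+1$ is joined to $q$ by
\[
(h+1\up j,\ y,\ h\dn1,\ i\dn q)\quad\text{if }h<j,\qquad\text{and by}\qquad(j+1\dn1,\ i\dn q)\quad\text{if }h=j.
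\]
We have $|B|\ge(k-g)+(f-a+2)-1=b+f-g$, so we are done if $g\le f$.

Otherwise $x_a=c+1$, $g=a$ and $f=a-1$, and we need one more vertex in $B$. If $y_a>c+1$, then Claim~\ref{cl:cyc} with $v=c+1$ gives $y_{a-1}=c+1$, which is false. So $y_a=c+1$, and the paths $(y,\ c+1\dn1)$ and $(h+1\up c+1,\ y,\ h\dn1)$ show that we may add $x$ to $B$.
\end{proof}

\noindent Since $a$ and $b$ were not ordered, we also have $y_{b-1}\ge\ell-1$. From now until Section~\ref{sec:small}, we \emph{assume that $a,b\ge3$ and $\ell\ge6$}, so that $s\ge3$.

\subsection{Interlacing neighbourhoods}

\begin{claim}\label{cl:interlace}
$X\cap[y_{a-1},y_a)=\emptyset$ and $Y\cap(x_a,x_{a+1}]=\emptyset$.
\end{claim}
\begin{proof}
By symmetry, suppose that $v\in X\cap[y_{a-1},y_a)$. By Claims~\ref{cl:cyc} and~\ref{cl:long}, we have $Y_{\le a-1}=\{2,4,\dots,v\}$ and $v=2a-2\ge\ell-1$. No two neighbours of $y$ differ by $\ell-2$, so $\ell$ is odd and $v+1\notin Y$.

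Now $S_{s-1}(y,[1,v+1])$ contains all $a$ odd numbers in $[1,v+1]$. Indeed, $v+1$ is reached by the arm $(y,\ v+2-s\up v+1)$, and the others by going around the cycle $(1\up v,1)$. Hence $|S_1(y,[v+2,n-1])|<b$, and by Lemma~\ref{lem:blocks} the set $Y_{\ge a}$ is a single block containing $v+2$ and $n-1$. Therefore $Y=\{2,4,\dots,n-1\}$ and $n=2k+1$. Moreover, $\ell\le\min(y_{a-1},y_{b-1})+1\le k$.

The $k+1$ odd vertices span an edge $pq$ with $p<q$. If $q=y$, then we get a $C_\ell$ because one of $p\pm(\ell-2)$ lies in $Y$. So let $q<n$. The cycles $(y,\ i\dn p,\ q\up j,\ y)$ with $i,j$ even and $p<i<q<j$ have all odd lengths from $5$ to $n+1-p$. Hence $p>n+1-\ell>\ell$. But the cycles $(y,\ i\up p,\ q\dn j,\ y)$ with $i,j$ even and $i<p<j<q$ have all odd lengths from $5$ to $q$, a contradiction.
\end{proof}

\subsection{Separated neighbourhoods}

\begin{claim}\label{cl:room}
If $y_{a+1}<x_a$, then $y_1>s$.
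\end{claim}
\begin{proof}
Otherwise $y_1\le s<y_{a+1}$, by Claim~\ref{cl:long}. Lemma~\ref{lem:detour} with $Q=(1\up y_{a+1})$, $z=y$, $N=Y_{\le a+1}$ and $r=s$ gives $|S_s(x,[2,y_{a+1}]\cup\{y\})|\ge a$. This is impossible, as $|S_0(x,X_{\ge a})|=b$.
\end{proof}

\begin{claim}\label{cl:sep}
$y_{a-1}<x_{a+1}$ and $x_{a-1}<y_{a+1}$.
\end{claim}
\begin{proof}
If the first inequality fails, let $(z,z',Z,U)=(x,y,X_{\le a+1},Y_{\ge a-1})$. If the second fails, let $(z,z',Z,U)=(y,x,Y_{\le a+1},X_{\ge a-1})$. Write $Z=\{z_1<\dots<z_{a+1}\}$ and $u=\min U$. In both cases $|U|=b+1$ and $z_{a+1}\le u$. By Claim~\ref{cl:long} we have $u\ge s+2$, and by Claim~\ref{cl:room} either $z_1=2$ or $z_1>s$.

Suppose that $0\le\sigma\le s-2$ and $\sigma+2<w\le u$, and that $Z$ meets $[w-\sigma,w]$. We first construct paths on $\sigma+3$ vertices which start at $w$ and have $a$ distinct last vertices. Let $i$ be the largest element of $N=Z\cap[2,w]$, and put $t=\sigma-(w-i)\in[0,\sigma]$.
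\begin{itemize}
\item For each $i'\in Z\setminus N$, take the path $(w\dn i,\ z,\ i'\up i'+t)$, which ends above $w$.
\item If $z_1<w-\sigma$, then Lemma~\ref{lem:detour} with $Q=(w\dn z_1)$ and $r=\sigma+1$ gives $|N|-1$ last vertices below $w$.
\item If $z_1\ge w-\sigma$, then $z_1>2$ and so $z_1>s$. Now the paths $(w\dn i,\ z,\ i'\dn i'-t)$ with $i'\in N\setminus\{i\}$ give $|N|-1$ last vertices below $w$.
\end{itemize}
In total there are at least $|Z|-1=a$ last vertices. Apart from $z$, the paths lie in $[2,\max(w,z_{a+1}+\sigma)]$, and they lie in $[2,w]$ if $z_{a+1}\le w$.

If $u-z_{a+1}\le s-2$, use the construction with $w=u$ and $\sigma=s-2$. Putting $z'$ in front, we get arms of level $s$ which have $a$ distinct last vertices and avoid the $b$ neighbours $U\setminus\{u\}$ of $z'$, a contradiction.

Otherwise, let $\sigma=s-3$. The set $\{z_2,\dots,z_{a+1}\}+\sigma$ has size $a$ and lies below $u$, so one of its elements $w$ has a neighbour $j\in U$. Use the construction with this $w$, and put $z',j$ in front. The resulting arms of level $s$ avoid $U\setminus\{j\}$, and we get the same contradiction.
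\end{proof}

\subsection{Crossing neighbourhoods}

If $x_a<y_a$, then Claim~\ref{cl:interlace} gives first $x_a<y_{a-1}$ and then $x_{a+1}<y_{a-1}$, contrary to Claim~\ref{cl:sep}. Hence $y_a\le x_a$.

\begin{claim}\label{cl:T}
There is no $u\in Y_{\ge a}$ with $x_{a-1}+2\le u\le x_a$.
\end{claim}
\begin{proof}
Suppose there is. The cycle $(u\up n,u)$ contains $X_{\ge a}$, and by Claim~\ref{cl:long} it has at least $\ell$ vertices. So $|S_t(x,[u,n])|\ge b$ for all $t\le s$. Consequently, for $L=[2,u-1]$, both $S_1(x,L)$ and $S_2(x,L)$ have at most $a-1$ elements. As $u-1\notin X$, Lemma~\ref{lem:blocks} gives $X_{\le a-1}=\{2,4,\dots,2a-2\}\subseteq S_2(x,L)$. If $2a\in L$, then also $2a\in S_2(x,L)$, which is impossible. Thus $y_a\le u=2a$ and $\ell\le y_{a-1}+1\le2a$.

Suppose that $2a-1\notin Y$. Then $Y_{\le a-1}\subseteq[2,2a-2]$ and $\ell\le2a-1$. By Claim~\ref{cl:interlace} we have $Y_{\le a-1}\ne X_{\le a-1}$, so $Y_{\le a-1}$ contains two consecutive vertices $j,j+1$. The cycles $(x,\ i\up i',\ x)$ with $i,i'$ even and $i\le j<i'\le2a-2$ have all even lengths from $4$ to $2a-2$. Inserting $y$ between $j$ and $j+1$ gives all odd lengths from $5$ to $2a-1$, a contradiction.

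So $2a-1\in Y$. If $y_1\le2a-3$, then the cycles
\[
(x,\ i\up y_1,\ y,\ j\dn i',\ x),\qquad j\in\{2a-1,2a\},\quad i,i'\text{ even},\quad i\le y_1<i'\le2a-2,
\]
have all lengths from $6$ to $2a$, a contradiction. Otherwise $2a-2\le y_1\le y_a-(a-1)\le a+1$, which forces $a=3$, $Y_{\le3}=\{4,5,6\}$ and $\ell=6$. The arms $(y,4,3,2,1)$, $(y,5,4,3,2)$ and $(y,4,1,2,3)$ then show that $|S_s(y,[1,5])|\ge a$. As they avoid $Y_{\ge a}$, this is again a contradiction.
\end{proof}

\begin{claim}\label{cl:tie}
$x_{a-1}=y_a$ and $x_a=y_{a+1}=y_a+1$.
\end{claim}
\begin{proof}
If $x_{a-1}<y_a$, then $x_{a-1}<y_{a-1}$ by Claim~\ref{cl:interlace}, and $u=y_a$ contradicts Claim~\ref{cl:T}. So $y_a\le x_{a-1}$, and by symmetry $y_{a+1}\le x_a$. Let $v=x_{a-1}$ and $u=y_{a+1}$. By Claims~\ref{cl:sep} and~\ref{cl:T}, we have $u=v+1$.

Suppose that $u<x_a$. Then $y_1>s$ by Claim~\ref{cl:room}. Consider the arms $(x,\ v,\ u,\ y,\ j\dn j-s+3)$ for $j\in Y$ with $j<v$. If $y_a=v$, consider also $(x,\ v,\ y,\ y_1\dn y_1-s+2)$. These arms have level $s$, avoid $X_{\ge a}$ and have $a$ distinct last vertices, a contradiction. Hence $y_{a+1}=x_a$, and by symmetry $x_{a-1}=y_a$.
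\end{proof}

It remains to rule out this configuration, in which $v=y_a$ and $u=v+1$ are both adjacent to $x$ and to $y$. Note that $v>y_{a-1}\ge s+2$.

\begin{claim}\label{cl:noroom}
$s\notin Y$, $y_1<s$ and $x_k>n+1-s$.
\end{claim}
\begin{proof}
If $s\in Y$, then $(1\up s,\ y,\ u,\ v,\ 1)$ is a $C_\ell$. Suppose that $y_1>s$. Then $S_t(y,[2,v])$ contains the $a$ vertices of $Y_{\le a}-t$ for every $t<s$. Let $R=[u,n-1]\cup\{x\}$, and note that $u+2\le x_{a+2}\le n-1$. If $u+2\notin X$, then $S_2(y,R)$ contains the $b$ vertices of $X_{\ge a+1}\cup\{u+2\}$. If $u+2\in X$, then Lemma~\ref{lem:detour} with $Q=(u\up n-1)$, $z=x$, $N=X_{\ge a}$ and $r=2$ gives $b-1$ elements of $S_3(y,R)$, and the arm $(y,u,u+1,u+2,x)$ gives one more. Both cases are impossible, so $y_1<s$. The last inequality follows by symmetry.
\end{proof}

By Claims~\ref{cl:long} and~\ref{cl:noroom}, we can apply Lemma~\ref{lem:detour} from both ends of $P$. First take $Q=(n\dn v)$, $z=x$, $N=X_{\ge a-1}$ and $r=s-1$. This gives $|S_{s-1}(y,[v,n-1]\cup\{x\})|\ge b$, and hence
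\begin{equation}\label{eq:S1}
|S_1(y,[2,v-1])|\le a-1 .
\end{equation}
Next, the set $S=S_s(x,[2,v]\cup\{y\})$ has at most $a-1$ elements, because its arms avoid $X_{\ge a}$. So Lemma~\ref{lem:detour} with $Q=(1\up v)$, $z=y$, $N=Y_{\le a}$ and $r=s$ shows that
\[
S=\{i+j-s:\ i,j\in Y_{\le a},\ i\le s<j\}.
\]
In particular $y\notin S$, so $s+1\notin Y$. Thus $Y_{\le a-1}$ has elements below $s$ and above $s+1$, but contains neither $s$ nor $s+1$. By \eqref{eq:S1} and Lemma~\ref{lem:blocks}, it consists of exactly two blocks, $\{2,4,\dots,e\}$ and $\{e',e'+2,\dots,v-1\}$, where $e<s<e'$. Therefore $S+s$ consists of the $a-1$ numbers
\[
2+e',\ 4+e',\ \dots,\ e+v-1\qquad\text{and}\qquad e+v.
\]
So the only consecutive elements of $S$ are the two largest. However, the arms
\[
(x,\ v,\ v-1,\ y,\ 2\up s-1),\qquad(x,\ v,\ y,\ 2\up s),\qquad(x,\ 2\up s+2)
\]
show that $s-1,s,s+2\in S$. This contradiction finishes the case $a,b\ge3$ and $\ell\ge6$.

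\subsection{Completing the proof: $\min(a,b)\le2$ or $\ell\le5$}\label{sec:small}

Here we assume that $a\le b$. The first part of the next claim is proved as in \cite{DMS}.

\begin{claim}\label{cl:indep}
If $b\ge2$ and $X$ is independent, then $G$ contains $C_3$ and $C_5$.
\end{claim}
\begin{proof}
Every $w\notin X$ has at least $b>k/2$ neighbours in $X$, since otherwise $X\cup\{w\}$ splits into an $(a,b)$-hole. So any two vertices outside $X$ have a common neighbour in $X$. The set $X$ consists of non-consecutive inner vertices of $P$, so at least $k+1$ vertices lie outside it. They span an edge $ww'$, which lies in a triangle.

If $x\notin\{w,w'\}$, then distinct neighbours $i,i'\in X$ of $w,w'$ give the cycle $(x,i,w,w',i',x)$. If $w=x$, take a third vertex $w''\notin X$, a common neighbour $i'\in X$ of $w'$ and $w''$, and another neighbour $i\in X$ of $w''$. They give the cycle $(x,w',i',w'',i,x)$.
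\end{proof}

\noindent\textbf{The case $a=1$.} Now every vertex has fewer than $k$ non-neighbours. Let $N=Y\cup\{x\}$ if $xy$ is an edge, and $N=Y$ otherwise. If $\min N>\ell-2$, then $Y-(\ell-2)$ consists of $k$ non-neighbours of $y$. If not, then Lemma~\ref{lem:detour} with $Q=(1\up n-1)$, $z=y$ and $r=\ell-2$ gives $|N|-1$ non-neighbours of $x$ on $Q$. When $N=Y$, the vertex $y$ is one more, so $x$ has $k$ non-neighbours in either case. From now on let $a\ge2$.

\medskip\noindent\textbf{The case $\ell=3$.} Then $X$ is independent, and Claim~\ref{cl:indep} gives a contradiction.

\medskip\noindent\textbf{The case $\ell=4$.} Then $|X\cap Y|\le1$, and every vertex of $X\cup Y$ has at most one neighbour in each of $X$ and $Y$. So $G[X\cup Y]$ is a disjoint union of paths and cycles with at least $2k-1$ vertices in total. By taking whole components and a subpath of one more, we find $a$ vertices which send edges to at most two other vertices of $X\cup Y$. Hence $2k-1-a-2<b$, which forces $a=b=2$. Now $n\ge7$, and neither $G$ nor its complement contains a $C_4$. This is impossible, as the Ramsey number $R(C_4,C_4)$ is $6$ \cite{CH}.

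\medskip\noindent\textbf{The case $a=2$ and $\ell\ge5$.} Let $W=Y_{\le b-1}$ and $R=[y_b,n-1]$. By Claim~\ref{cl:long} we have $y_1>s$, so $W-t\subseteq S_t(y,[1,y_{b-1}])$ for all $t\le s$. The union of two distinct translates of $W$ has at least $b$ elements. It is therefore enough to find two vertices in $S_t(y,R)\cap S_{t'}(y,R)$ for some $t<t'\le2$.

If $y_b\ge n-3$, take the vertices $y_b$ and $n-1$, with $t=0$ and $t'=n-1-y_b$. Otherwise, let $w\in\{n-3,n-2\}$. The $b$-element set $(W-s)\cup\{w\}$ sends an edge to $\{y_b,n-1\}$, and this edge must contain $w$. Hence $n-3$ and $n-2$ both lie in $S_1(y,R)\cap S_2(y,R)$.

\medskip\noindent\textbf{The case $a\ge3$ and $\ell=5$.} Suppose first that $y_1\ge3$, and let $L=[1,y_a-1]$ and $R=[y_a,n-1]$. If $Y_{\le a-1}$ or $Y_{\ge a}$ is a single block, then by Lemma~\ref{lem:blocks} no edge joins $Y_{\le a-1}\cup(Y_{\le a-1}-2)$ to $Y_{\ge a}$, which gives an $(a,b)$-hole. Otherwise, the same lemma gives $|S_1(y,L)|\ge a$ and $|S_1(y,R)|\ge b$, which is also impossible.

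So $2\in X\cap Y$. For every $z\in X\cap Y$, no edge joins $X\setminus\{z\}$ to $Y\setminus\{z\}$, as it would close a $C_5$ through $x,z,y$. If $|X\cap Y|\le k-2$, then these two sets have size $k-1\ge b$ and their union has size at least $a+b$, so they contain an $(a,b)$-hole. Hence $|X\cap Y|\ge k-1\ge3$. An edge inside $X$ would now have an end in $Y$ and miss some $z\in X\cap Y$. So $X$ is independent, and Claim~\ref{cl:indep} gives a contradiction.

\medskip\noindent This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Deducing Theorem~\ref{thm:ore}}\label{sec:ore}

Let $k=\ta(G)=a+b-1$, where $a\le b$ and $G$ has no $(a,b)$-hole, and suppose that $G$ is not pancyclic. By the theorem of Liu, Yuan and Zhang \cite{LYZ} stated in the introduction, $G$ is Hamiltonian.

Benhocine and Wojda \cite{BW} proved that a $2$-connected graph in which, of any two vertices at distance two, one has degree at least $n/2$, is pancyclic, with three kinds of exceptions. These are $K_{\frac n2,\frac n2}$, the same graph with one edge removed, and, for $n=4r\ge8$, the graph in which $K_{2r}$ is joined by a perfect matching to $r$ disjoint edges. The last two have non-adjacent vertices of degree less than $n/2$. This settles the case $k\ge n/2$, so let $n\ge2k+1$. If $a=1$, then $\delta(G)\ge n-k\ge k+1$ and Theorem~\ref{thm:main} applies. Hence $a\ge2$ and $k\ge3$.

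Let $K$ be the clique of vertices of degree less than $k$, or an arbitrary single vertex if there are none. Put $H=V(G)\setminus K$ and $m=|H|$. As $G$ is connected, $|K|\le k-1$, and so $m\ge k+2\ge5$. By Theorem~\ref{thm:main},
\begin{equation}\label{eq:closed}
\text{if both endpoints of a Hamilton path of $G$ lie in $H$, then they are adjacent.}
\end{equation}
We exploit this by rerouting, in the spirit of Chartrand and Kronk \cite{CK}. If $uw$ is a chord of an oriented Hamilton cycle, then the successors $u^+,w^+$ are the endpoints of a Hamilton path. If they lie in $H$, then they are adjacent, and we may replace $uu^+,ww^+$ by $uw,u^+w^+$. Consequently, a Hamilton cycle with the fewest edges between $K$ and $H$ has the form $(h_1,\dots,h_m,z,\dots,z',h_1)$, where the segment from $z$ to $z'$ covers $K$.

Call an ordering of $H$ \emph{admissible} if it is a path in $G$ from $h_1$ to $h_m$. Apply the observation about chords in both orientations. It shows that in any admissible ordering $(h_1,\dots,h_m)$, whether $h_ih_j$ is an edge depends only on $|i-j|$. Let $D$ be the set of differences which give edges. This set may depend on the ordering.

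Put $K^-=K\setminus\{z\}$ and $K^+=K\setminus\{z'\}$ if $|K|\ge2$, and $K^-=K^+=K$ otherwise. For $1<i<m$,
\begin{equation}\label{eq:K}
N(h_i)\cap K^-\ne\emptyset\ \Longrightarrow\ h_1h_{i+1}\in E(G),\qquad
N(h_i)\cap K^+\ne\emptyset\ \Longrightarrow\ h_{i-1}h_m\in E(G).
\end{equation}
Indeed, if $w\in N(h_i)\cap K^-$, apply \eqref{eq:closed} to $(h_{i+1},\dots,h_m,z,\dots,w,h_i,\dots,h_1)$, where the segment from $z$ to $w$ covers $K$. The second implication is symmetric.

\begin{claim}
In every admissible ordering, $3\in D$ and $2\notin D$.
\end{claim}
\begin{proof}
The vertex $h_3$ has a neighbour $w\notin\{h_2,h_4\}$. If $w\in K^-$, then $3\in D$ by \eqref{eq:K}. If $w\in K\setminus K^-$, then $w=z\in K^+$, so $h_2h_m$ is an edge and we apply \eqref{eq:closed} to $(h_4,\dots,h_m,h_2,h_3,z,\dots,z',h_1)$. If $w\in H$, then $D$ contains some $d$ with $2\le d\le m-3$, and we apply \eqref{eq:closed} to
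\[
(h_4,\dots,h_{d+2},h_2,h_3,h_{d+3},\dots,h_m,z,\dots,z',h_1).
\]
So $3\in D$ in all cases.

If $2\in D$, then exchanging two consecutive inner vertices gives an admissible ordering which again has $2\in D$. Thus the inner vertices can be permuted arbitrarily, and each of them has degree at least $m-1\ge k+1$. Since $h_2$ and $h_3$ are the endpoints of a Hamilton path, Theorem~\ref{thm:main} shows that $G$ is pancyclic, a contradiction.
\end{proof}

As $3\in D$, exchanging inner vertices $h_i$ and $h_{i+2}$ always preserves admissibility. So the vertices of $M=\{h_i: i\text{ even},\ i<m\}$ can be permuted arbitrarily. As $2\notin D$, it follows that $M$ sends no edge to any $h_j$ with $j$ even. By \eqref{eq:K} with $i=2$, it sends no edge to $K^-$ either. To finish, we find a set of at least $k+1$ vertices in which all but at most $b$ are isolated. Such a set contains an $(a,b)$-hole.

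Suppose that $m$ is odd. By \eqref{eq:K} with $i=m-1$, there is no edge between $M$ and $K$. So $k\le d(h_2)\le(m+1)/2=|M|+1$. If $|M|\ge k$, take $M$ and one vertex of $K$. Otherwise $m=2k-1$ and $|K|\ge2$, and we take $M$ and two vertices of $K$.

Suppose that $m$ is even. Then $|M\cup\{h_m\}|=m/2$ and $k\le d(h_2)\le m/2+1$. If $k\le m/2$, take $M\cup\{h_m\}$ and one vertex of $K^-$. Otherwise $m=2k-2\ge6$, so $b\ge3$ and $|K|\ge3$, and we take $M\cup\{h_m\}$ and two vertices of $K^-$. This completes the proof of Theorem~\ref{thm:ore}. \qed

\section{Concluding remarks}\label{sec:remarks}

A single vertex of degree much larger than $\ta(G)$ does not make a Hamiltonian graph pancyclic. Take vertices $u,w$ on opposite sides of $K_{m,m}$, add a path $(u,p_1,p_2,v,p_3,p_4,w)$ with five new vertices, and join $v$ to all of $K_{m,m}$. This graph is Hamiltonian and has no $(5,m+4)$-hole, so $\ta(G)\le m+8$, while $d(v)=2m+2$. A cycle missing only one vertex would contain the whole added path, and hence also a path from $u$ to $w$ in $K_{m,m}$ on $2m-1$ vertices. No such path exists.

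Theorem~\ref{thm:main} does not cover adjacent endpoints of degree exactly $\ta(G)$, where bipartite exceptions appear. For the threshold $n/2$, Schmeichel and Hakimi \cite{SH} showed that such a graph is pancyclic, bipartite, or misses only the length $n-1$. We do not know whether the same is true for $\ta(G)$. It would also be interesting to extend Theorem~\ref{thm:ore} to the Fan-type condition of \cite{LYZ}, under which the vertices of small degree may form several cliques.

\begin{thebibliography}{99}
\small
\bibitem{BW} A. Benhocine and A. P. Wojda, The Geng-Hua Fan conditions for pancyclic or Hamilton-connected graphs, \emph{J. Combin. Theory Ser. B} 42 (1987), 167--180.
\bibitem{Bondy} J. A. Bondy, Pancyclic graphs I, \emph{J. Combin. Theory Ser. B} 11 (1971), 80--84.
\bibitem{BondyMeta} J. A. Bondy, Pancyclic graphs: recent results, in \emph{Infinite and Finite Sets} (Keszthely, 1973), Colloq. Math. Soc. J\'anos Bolyai 10, 181--187.
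\bibitem{CK} G. Chartrand and H. V. Kronk, Randomly traceable graphs, \emph{SIAM J. Appl. Math.} 16 (1968), 696--700.
\bibitem{CT} K. Cheng and Y. Tang, Extending two results on hamiltonian graphs involving the bipartite-hole-number, arXiv:2511.16099.
\bibitem{CH} V. Chv\'atal and F. Harary, Generalized Ramsey theory for graphs II: small diagonal numbers, \emph{Proc. Amer. Math. Soc.} 32 (1972), 389--394.
\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc. (3)} 2 (1952), 69--81.
\bibitem{DMS} N. Dragani\'c, D. Munh\'a Correia and B. Sudakov, A generalization of Bondy's pancyclicity theorem, \emph{Combin. Probab. Comput.} 33 (2024), 554--563.
\bibitem{EHW} M. N. Ellingham, Y. Huang and B. Wei, Bipartite holes, degree sums and Hamilton cycles, arXiv:2511.00616.
\bibitem{FFFL} R. Faudree, O. Favaron, E. Flandrin and H. Li, Pancyclism and small cycles in graphs, \emph{Discuss. Math. Graph Theory} 16 (1996), 27--40.
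\bibitem{LL} C. Li and F. Liu, An Ore-type condition for hamiltonicity in graphs, arXiv:2504.04493.
\bibitem{LLT} C. Li, F. Liu and Y. Tang, Cycles and paths through vertices whose degrees are at least the bipartite-hole-number, arXiv:2506.09750.
\bibitem{LYZ} H. Liu, L.-T. Yuan and X. Zhang, A Fan-type condition involving bipartite independence number for hamiltonicity in graphs, arXiv:2506.02687.
\bibitem{MY} C. McDiarmid and N. Yolov, Hamilton cycles, minimum degree, and bipartite holes, \emph{J. Graph Theory} 86 (2017), 277--285.
\bibitem{SH} E. F. Schmeichel and S. L. Hakimi, A cycle structure theorem for hamiltonian graphs, \emph{J. Combin. Theory Ser. B} 45 (1988), 99--107.
\end{thebibliography}

\end{document}
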